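# Chopped Ideals of General Points of $\mathbf P^2$

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Hilbert function and graded Betti numbers are found for the ideal generated by the forms of least degree through a general finite subset of $\mathbf P^2$, whenever these forms span a space of dimension at least three. This proves the planar case of a conjecture of Gesmundo, Kayser and Telen, in every characteristic.

## 1. Introduction

Let $Z$ be a set of $r$ general points of $\mathbf P^n$ over an algebraically closed field $k$, and let $I$ be its ideal in $R=k[x_0,\ldots,x_n]$. The first nonzero component of $I$ is $I_d$, where $d$ is the least integer with $\binom{d+n}{n}>r$, and its dimension is $a=\binom{d+n}{n}-r$. The ideal $J$ generated by $I_d$ is called the *chopped ideal* of $Z$. When $a>n$ it defines $Z$ as a scheme [9], but it can be smaller than $I$. For instance, 18 general points of $\mathbf P^2$ lie on three independent quintics and ten independent sextics, and the quintics account for at most nine of the sextics.

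It is natural to ask how far $J$ is from $I$, and in which degree the two begin to agree. The question arises when a form is decomposed as a sum of powers of linear forms: there $Z$ has to be computed from $I_d$ alone, and this degree governs the size of the computation. Gesmundo, Kayser and Telen [9] conjecture an answer modeled on Fröberg's conjecture [6]. Put
$$F(j)=\sum_{i\ge0}(-1)^i\binom ai\dim R_{j-id},$$
and let $j_0$ be the least $j>d$ with $F(j)\le r$. Their conjecture is that, for $a>n$, the dimension of $(R/J)_j$ is $F(j)$ for $j<j_0$ and $r$ for $j\ge j_0$.

In [9] this is proved for $a=n+1$, and for $n=2$ when $2a=d+1$; finitely many further cases are checked by computer. For $n=2$ and $2a\ge d+2$ it amounts to the classical fact that $J=I$ (see [7], [8]). In the plane this leaves the range $4\le a\le d/2$. Anick's proof [1] of Fröberg's conjecture in three variables does not cover it, since the forms in $I_d$ have $r$ common zeros and so are far from general.

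We prove the conjecture for $n=2$ and all $r$, and we also obtain the minimal free resolution of $J$ (Theorem 3.4). In particular, every multiplication map $I_d\otimes R_e\to I_{d+e}$ has maximal rank, so that
$$\dim (I/J)_{d+e}=\max\Bigl\{0,\ \tfrac12\,e\bigl(2d-(a-1)(e+3)\bigr)\Bigr\}\qquad(e\ge0).$$
Our argument depends on the Hilbert–Burch theorem and does not settle the conjecture for $n\ge3$.

The method is as follows. When $J\neq I$, the Hilbert–Burch matrix of $I$ consists of a block of linear forms and a block of quadrics. The linear block presents $I/J$, and it can be prescribed almost arbitrarily. We take it from the multiplication of cohomology classes on a curve of genus 0 or 1. The kernel and cokernel of $I_d\otimes R_e\to I_{d+e}$ then become $H^0$ and $H^1$ of a bundle on the curve, one of which vanishes for reasons of degree. A deformation removes any redundant terms from the resolution, and semicontinuity carries the result to general points.

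Obtaining matrices of linear forms from curves goes back to Schwarzenberger [12], with a generalization in [2]. Direct images of line bundles under isogenies of elliptic curves are studied in [11]. In characteristic 0, the statements we need about such matrices (Propositions 3.2 and 3.3) can also be extracted from the theory of general sheaves on $\mathbf P^2$; see [10], and compare [4] and [7]. The proofs given here are direct and do not depend on the characteristic.

## 2. Background on Bundles

From now on $R=k[x_0,x_1,x_2]$, and a bundle is a locally free sheaf of finite rank. For a bundle $\mathcal K$ on $\mathbf P^2$ we write $H^0_*(\mathcal K)$ for the graded module $\bigoplus_eH^0(\mathcal K(e))$. Our reference for Castelnuovo–Mumford regularity is [3, Chapter 4]. We start with three standard facts.

**Lemma 2.1**: *Let $\mathcal A$ and $\mathcal B$ be bundles on a variety $X$ whose ranks differ by one. Let $W$ be a finite dimensional space of homomorphisms $\mathcal A\to\mathcal B$ which generates $\mathcal Hom(\mathcal A,\mathcal B)$. Then a general element of $W$ has maximal rank outside a closed subset of codimension at least 2.*

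**Proof**: At each point of $X$, the elements of $W$ which drop rank form a subset of codimension 2. So the pairs consisting of a point and an element dropping rank there have codimension 2 in $X\times W$. Now project to $W$. ◇

**Lemma 2.2**: *Let $\Phi:G_1\to G_0$ be a graded map of free $R$-modules of ranks $m$ and $m+1$, with entries of positive degree, which drops rank at only finitely many points of $\mathbf P^2$. Then the maximal minors of $\Phi$ generate the saturated ideal $I$ of a 0-dimensional subscheme, and, up to a shift in degree, $0\to G_1\to G_0\to I\to0$ is exact.*

**Proof**: Exactness is the Hilbert–Burch theorem [3, Theorem 3.2]. It shows that $R/I$ has depth 1, and by hypothesis $R/I$ has dimension at most 1. ◇

**Proposition 2.3**: *The Hilbert scheme of subschemes of $\mathbf P^2$ of length $r$ is smooth and irreducible. In particular, the sets of $r$ distinct points are dense in it.*

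**Proof**: See [5]. ◇

The next lemma converts vanishing of cohomology into a resolution.

**Lemma 2.4**: *Let $\mathcal K$ be a bundle on $\mathbf P^2$ and let $g$ be an integer such that*
$$H^0(\mathcal K(g-1))=H^1(\mathcal K(g))=H^2(\mathcal K(g-1))=0.$$
*Then the minimal free resolution of $H^0_*(\mathcal K)$ has the form*
$$0\to R(-g-2)^u\oplus R(-g-1)^p\to R(-g-1)^q\oplus R(-g)^v\to H^0_*(\mathcal K)\to0.$$
*Here $u=h^1(\mathcal K(g-1))$ and $v=h^0(\mathcal K(g))$, while $p$ and $q$ are the dimensions of the kernel and cokernel of $H^0(\mathcal K(g))\otimes R_1\to H^0(\mathcal K(g+1))$. Moreover, $q-p=\operatorname{rank}\mathcal K+u-v$.*

**Proof**: The module $H^0_*(\mathcal K)$ is finitely generated of depth at least 2, so its projective dimension is at most 1. By the first vanishing it is zero in degrees below $g$, and by the other two it is $(g+1)$-regular. Thus its minimal generators have degrees $g$ and $g+1$, and its minimal relations have degrees $g+1$ and $g+2$.

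Reading the resolution in degrees $g$ and $g+1$ gives $v$, $p$ and $q$. After sheafifying and twisting by $g-1$, the only summands with nonzero $H^2$ are the $u$ copies of $\mathcal O(-3)$ on the left, so $h^1(\mathcal K(g-1))=u$. The last formula comes from comparing ranks. ◇

We say that a bundle on $\mathbf P^2$ is *linear of type $(b,c)$* if it is the kernel of a surjection $\mathcal O(-2)^b\to\mathcal O(-1)^c$. The type is determined by the rank $b-c$ and the first Chern class $c-2b$. The following criterion shows that linearity is an open condition in families.

**Lemma 2.5**: *A bundle $\mathcal K$ on $\mathbf P^2$ is linear if and only if $H^1(\mathcal K)=H^2(\mathcal K)=H^0(\mathcal K(1))=0$.*

**Proof**: For a linear bundle the vanishings follow from the defining sequence. Conversely, assume them and put $\mathcal E=\mathcal K^*(-2)$. Serre duality gives
$$H^0(\mathcal E(-1))=H^1(\mathcal E(-1))=H^2(\mathcal E(-2))=0.$$
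So Lemma 2.4 applies to $\mathcal E$ with $g=-1$, and we have $v=0$ and hence $p=0$. We obtain an exact sequence $0\to\mathcal O(-1)^u\to\mathcal O^q\to\mathcal E\to0$. Dualize it and twist by $-2$. ◇

## 3. Chopped Ideals

Fix $r$, let $d$ be the least integer with $\binom{d+2}2>r$, and put $a=\binom{d+2}2-r$. Then $a\le d+1$, and we assume throughout that $a\ge3$. Set
$$b=d+1-a,\qquad c=d+2-2a,$$
so that $b\ge0$ and $b-c=a-1\geq 2$. For $e\ge0$ define
$$\delta(e)=\binom{d+e+2}2-r-a\binom{e+2}2 .$$
Expanding gives
$$\delta(e)=\tfrac12\,e\bigl(2d-(a-1)(e+3)\bigr)=c\binom{e+1}2-b\binom e2.\tag{1}$$
Let $g$ be the least positive integer with $\delta(g)\le0$; that is,
$$g=\max\Bigl\{1,\ \Bigl\lceil\frac{2d}{a-1}\Bigr\rceil-3\Bigr\}.$$
Thus $\delta(e)>0$ for $0<e<g$ and $\delta(e)\le0$ for $e\ge g$. Since $\delta(1)=c$, we have $g=1$ exactly when $c\le0$. Finally, put
$$u=\delta(g-1),\qquad v=-\delta(g),\qquad w=a-1+u-v,$$
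and
$$F_1=R(-g)^v\oplus R(-g-1)^{\max\{w,0\}},\qquad F_2=R(-g-1)^{\max\{-w,0\}}\oplus R(-g-2)^u .$$
We will show that $F_1(-d)$ and $F_2(-d)$ are the free modules of first and second syzygies in the minimal resolution of $J$. Subsections 3.1 and 3.2 construct a candidate for the syzygy bundle when $c>0$, and Subsection 3.3 returns to points.

### 3.1. Linear bundles from curves

We first choose the curve. The case $a=3$ uses a rational curve, and the other cases use an elliptic curve.

**Lemma 3.1**: *Suppose $c>0$. There are a smooth projective curve $C$, a globally generated bundle $\mathcal Q$ on $C$ of rank 2 and degree $a-1$, and a line bundle $\mathcal M$ on $C$ of negative degree with $h^1(\mathcal M)=c$, such that for every $t\ge0$ at least one of*
$$H^0(\operatorname{Sym}^t\mathcal Q\otimes\mathcal M),\qquad H^1(\operatorname{Sym}^t\mathcal Q\otimes\mathcal M)$$
*is zero.*

**Proof**: If $a=3$, take $C=\mathbf P^1$, $\mathcal Q=\mathcal O(1)^2$ and $\mathcal M=\mathcal O(-c-1)$. Then $\operatorname{Sym}^t\mathcal Q\otimes\mathcal M=\mathcal O(t-c-1)^{t+1}$, and the assertion is clear.

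Suppose $a\ge4$. Let $D$ be an elliptic curve with a point of order 2; in characteristic 2 any ordinary curve will do. Let $\tau$ be translation by this point, and let $\pi:D\to C=D/\langle\tau\rangle$ be the quotient. Then $\pi$ is an étale double cover and $C$ has genus 1.

Choose a line bundle $\mathcal L$ of degree $a-1$ on $D$ and put $\mathcal Q=\pi_*\mathcal L$. This bundle has rank 2 and degree $\chi(\mathcal Q)=\chi(\mathcal L)=a-1$. For each $y\in C$, the line bundle $\mathcal L(-\pi^*y)$ has degree $a-3>0$, so $H^1(\mathcal Q(-y))=0$. Hence $\mathcal Q$ is globally generated.

Let $\mathcal M$ be a line bundle of degree $-c$ on $C$, so that $h^1(\mathcal M)=c$, and write $\mathcal F_t=\operatorname{Sym}^t\mathcal Q\otimes\mathcal M$. Since $\pi^*\mathcal Q\cong\mathcal L\oplus\tau^*\mathcal L$, we have
$$\pi^*\mathcal F_t\cong\bigoplus_{i=0}^t\mathcal L^{\otimes i}\otimes(\tau^*\mathcal L)^{\otimes(t-i)}\otimes\pi^*\mathcal M .$$
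Each summand has degree $t(a-1)-2c$, which is zero for at most one value of $t$. The map $\pi^*$ on Picard groups has finite fibers, because its composite with the norm is multiplication by 2. We may therefore choose $\mathcal M$ so that no summand is trivial, for any $t$.

If $t(a-1)\le2c$, then $\pi^*\mathcal F_t$ has no nonzero sections, so $H^0(\mathcal F_t)=0$. If $t(a-1)>2c$, then $\pi^*\mathcal F_t^*$ has no nonzero sections, so $H^1(\mathcal F_t)=H^0(\mathcal F_t^*)^*=0$. ◇

**Proposition 3.2**: *Suppose $c>0$. There is a linear bundle $\mathcal K$ of type $(b,c)$ such that, for all $e\ge0$,*
$$h^0(\mathcal K(e))=\max\{0,-\delta(e)\},\qquad h^1(\mathcal K(e))=\max\{0,\delta(e)\},\qquad h^2(\mathcal K(e))=0 .$$

**Proof**: Take $C$, $\mathcal Q$ and $\mathcal M$ from Lemma 3.1. By Lemma 2.1, three general sections generate $\mathcal Q$. So there is an exact sequence
$$0\to\mathcal N\to R_1\otimes\mathcal O_C\to\mathcal Q\to0,$$
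where $\mathcal N$ is a line bundle of degree $1-a$. Write the inclusion as $s=\sum_ix_i\otimes s_i$, with $s_i\in\operatorname{Hom}(\mathcal N,\mathcal O_C)$. Locally $s$ is part of a basis of $R_1\otimes\mathcal O_C$, so multiplication by $s$ gives, for each $t\geq 0$, an exact sequence
$$0\to R_{t-1}\otimes\mathcal N\to R_t\otimes\mathcal O_C\to\operatorname{Sym}^t\mathcal Q\to0 .$$

Tensor with $\mathcal M$ and take cohomology. Since $H^0(\mathcal M)=0$, we obtain
$$0\to H^0(\operatorname{Sym}^t\mathcal Q\otimes\mathcal M)\to R_{t-1}\otimes H^1(\mathcal N\otimes\mathcal M)\to R_t\otimes H^1(\mathcal M)\to H^1(\operatorname{Sym}^t\mathcal Q\otimes\mathcal M)\to0 .$$
By Riemann–Roch, $h^1(\mathcal N\otimes\mathcal M)=c+a-1=b$. The middle map is therefore given by a $c\times b$ matrix of linear forms, namely $A=\sum_ix_iH^1(s_i\otimes 1_{\mathcal M})$, which is independent of $t$. By Lemma 3.1, the map $A:R_{t-1}^b\to R_t^c$ has maximal rank for every $t$.

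Since $b>c$, this map is surjective for large $t$. Hence $A$ defines a surjection of sheaves $\mathcal O(-2)^b\to\mathcal O(-1)^c$ on $\mathbf P^2$. Let $\mathcal K$ be its kernel. Then $H^0(\mathcal K(e))$ and $H^1(\mathcal K(e))$ are the kernel and cokernel of $A:R_{e-2}^b\to R_{e-1}^c$, and (1) gives their dimensions. Finally, $H^2(\mathcal K(e))$ injects into $H^2(\mathcal O(e-2))^b$, which is zero for $e\ge0$. ◇

### 3.2. Removing redundant terms

The resolution of the bundle just constructed may have summands $R(-g-1)$ in both of its terms. A deformation removes them from at least one term.

**Proposition 3.3**: *Suppose $c>0$. There is a linear bundle $\mathcal K$ of type $(b,c)$ for which the minimal free resolution of $H^0_*(\mathcal K)$ is*
$$0\to F_2\to F_1\to H^0_*(\mathcal K)\to0.$$

**Proof**: Let $\mathcal K_0$ be the bundle of Proposition 3.2. By Lemma 2.4, the module $H^0_*(\mathcal K_0)$ is the cokernel of an injective map $\varphi_0:G_2\to G_1$, where
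$$G_2=R(-g-2)^u\oplus R(-g-1)^p,\qquad G_1=R(-g-1)^q\oplus R(-g)^v,\qquad q-p=w .$$
Let $W$ be the vector space of all graded maps $G_2\to G_1$. Those which are injective at every point of $\mathbf P^2$ form an open subset $U$. It contains $\varphi_0$, because $\mathcal K_0$ is locally free.

The cokernel sheaves $\mathcal K_\varphi$, for $\varphi\in U$, form a family of bundles of constant rank and first Chern class. By Lemma 2.5 and semicontinuity, $\mathcal K_\varphi$ is linear of type $(b,c)$ for all $\varphi$ in a neighborhood of $\varphi_0$. The maps whose scalar block $R(-g-1)^p\to R(-g-1)^q$ has rank $\min\{p,q\}$ also form a nonempty open subset of $W$. Choose $\varphi$ in both open sets and put $\mathcal K=\mathcal K_\varphi$.

Line bundles on $\mathbf P^2$ have no $H^1$, so $0\to G_2\to G_1\to H^0_*(\mathcal K)\to0$ is exact. Splitting off $\min\{p,q\}$ copies of the trivial complex $R(-g-1)\to R(-g-1)$ leaves $F_2\to F_1$. This resolution is minimal, since $F_1$ and $F_2$ have no generators of a common degree. ◇

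### 3.3. General points

**Theorem 3.4**: *Let $I$ be the ideal of $r$ general points of $\mathbf P^2$, where $a\ge3$, and let $J$ be the ideal generated by $I_d$.*

*(a) The multiplication map $\mu_e:I_d\otimes R_e\to I_{d+e}$ is injective for $0\le e<g$ and surjective for $e\ge g$. Thus $\dim(R/J)_{d+e}=r+\max\{0,\delta(e)\}$ for all $e\ge0$.*

*(b) The minimal free resolution of $J$ is*
$$0\to F_2(-d)\to F_1(-d)\to R(-d)^a\to J\to0 .$$

**Proof**: We first describe an open subset of the Hilbert scheme on which (a) and (b) hold, and then show that it is not empty.

Let $U_0$ be the open set of subschemes $Z$ of length $r$ with $H^0(\mathcal I_Z(d-1))=H^1(\mathcal I_Z(d))=0$. For $Z\in U_0$, the saturated ideal $I$ of $Z$ is $(d+1)$-regular. Hence it is generated in degrees at most $d+1$, and $H^1(\mathcal I_Z(d+e))=0$ for $e\ge0$. The spaces $I_{d+e}$ are therefore the fibers of bundles on $U_0$, and
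$$\dim I_{d+e}-\dim(I_d\otimes R_e)=\delta(e).$$

Let $U_1\subset U_0$ be the open set where $\mu_{g-1}$ is injective and $\mu_g$ is surjective. On $U_1$ the map $\mu_e$ is injective for $e<g$, since a nonzero syzygy stays nonzero when multiplied by a nonzero form. It is surjective for $e\ge g$, since $g\ge1$ and $I$ is generated in degrees at most $d+1$. So (a) holds on $U_1$. The kernels of $\mu_g$ and $\mu_{g+1}$ form bundles there, and we let $U_2\subset U_1$ be the open set where
$$(\ker\mu_g)\otimes R_1\to\ker\mu_{g+1}\tag{2}$$
has maximal rank.

For $Z\in U_2$, part (a) shows that $I_d$ generates $\mathcal I_Z(d)$, so there is an exact sequence
$$0\to\mathcal K_Z\to I_d\otimes\mathcal O\to\mathcal I_Z(d)\to0 .$$
The sheaf $\mathcal K_Z$ is reflexive on a smooth surface, hence a bundle, and its rank is $a-1$. For $e\ge0$ we have
$$H^0(\mathcal K_Z(e))=\ker\mu_e,\qquad H^1(\mathcal K_Z(e))=\operatorname{coker}\mu_e,\qquad H^2(\mathcal K_Z(e))=0.$$
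Thus Lemma 2.4 applies, with $u$ and $v$ as defined at the start of this section and $q-p=w$. Because (2) has maximal rank, one of $p$ and $q$ is zero. The kernel of $R(-d)^a\to J$ is $H^0_*(\mathcal K_Z)(-d)$, so (b) holds on $U_2$.

By Proposition 2.3, it remains to find one point of $U_2$. Any $Z\in U_0$ satisfying (b) will do. Indeed, (b) gives $\ker\mu_{g-1}=0$ and $\dim\ker\mu_g=v=-\delta(g)$, so $\mu_g$ is surjective. It also shows that (2) is injective if $w\ge0$ and surjective if $w\le0$.

Suppose first that $c\le0$. By Lemma 2.1, a general map
$$R(-d-1)^{-c}\oplus R(-d-2)^b\to R(-d)^a$$
drops rank at only finitely many points, and its maximal minors have degree $-c+2b=d$. By Lemma 2.2, it resolves the saturated ideal $I$ of a 0-dimensional scheme $Z$, and $J=I$. In this case $g=1$, $u=0$, $v=-c$ and $w=b$, so this is the resolution in (b).

Now suppose that $c>0$. Let $\mathcal K$ be the bundle of Proposition 3.3, and let $A:\mathcal O(-2)^b\to\mathcal O(-1)^c$ be a surjection with kernel $\mathcal K$. Since $\mathcal K$ is a subbundle of $\mathcal O(-2)^b$, the restrictions of the maps $B:\mathcal O(-2)^b\to\mathcal O^a$ generate $\mathcal Hom(\mathcal K,\mathcal O^a)$. By Lemma 2.1, a general $B$ is injective on the fibers of $\mathcal K$ outside a finite set. Outside that set, the $(b+1)\times b$ matrix formed by the rows of $A$ and $B$ has rank $b$.

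A maximal minor omitting a row of $B$ has degree $c+2(a-1)=d$, and one omitting a row of $A$ has degree $d+1$. Lemma 2.2 now gives the saturated ideal $I$ of a 0-dimensional scheme $Z$, with resolution
$$0\to R(-d-2)^b\xrightarrow{\ (A,B)\ }R(-d-1)^c\oplus R(-d)^a\to I\to0 .$$
The image of $R(-d)^a$ is $J$. An element $f\in R(-d)^a$ maps to zero exactly when $(0,f)=(Ah,Bh)$ for some $h$, and this $h$ is unique. So the kernel of $R(-d)^a\to J$ is isomorphic to the kernel of $A:R(-d-2)^b\to R(-d-1)^c$, which is $H^0_*(\mathcal K)(-d)$. By our choice of $\mathcal K$, the ideal $J$ has the resolution in (b).

In both cases $I_{d-1}=0$, and the resolution of $I$ together with (1) gives
$$\dim I_{d+e}=a\binom{e+2}2+c\binom{e+1}2-b\binom e2=\binom{d+e+2}2-r\qquad(e\ge0).$$
Thus $Z$ has length $r$ and $H^1(\mathcal I_Z(d))=0$, so $Z\in U_0$. ◇

**Corollary 3.5**: *The conjecture of Gesmundo, Kayser and Telen holds for $n=2$, with*
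$$j_0=d+\max\Bigl\{1,\ \Bigl\lceil\frac{2d}{a-1}\Bigr\rceil-3\Bigr\}.$$

**Proof**: From $3\le a\le d+1$ we get $d\ge2$ and $g\le\max\{1,d-3\}<d$. So for $0\le e\le g$, only the terms $i=0$ and $i=1$ contribute to $F(d+e)$, and $F(d+e)=r+\delta(e)$. Hence $j_0=d+g$. For $j<d$, both $F(j)$ and $\dim(R/J)_j$ equal $\dim R_j$. For $j\ge d$, apply Theorem 3.4(a). ◇

**Example 3.6**: Suppose that $a-1$ divides $2d$ and that $g=2d/(a-1)-3$ is positive. Then $v=0$, and the resolution of $J$ is pure:
$$0\to R(-d-g-2)^{(g-1)(a-1)/2}\to R(-d-g-1)^{(g+1)(a-1)/2}\to R(-d)^a\to J\to0 .$$
For the 18 points of Section 1 we have $d=5$, $a=3$ and $g=2$. The resolution is $0\to R(-9)\to R(-8)^3\to R(-5)^3\to J\to0$, and $I/J$ is spanned by a single sextic. ◇

**Example 3.7**: Both signs of $w$ occur. For $r=41$ we have $d=8$, $a=4$, $g=3$ and $(u,v,w)=(1,3,1)$. Starting in degree 8, the Hilbert function of $R/J$ is $41,43,42,41,41,\ldots$, and the resolution is
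$$0\to R(-13)\to R(-12)\oplus R(-11)^3\to R(-8)^4\to J\to0 .$$
For $r=182$ we have $d=18$, $a=8$, $g=3$ and $(u,v,w)=(1,9,-1)$. Starting in degree 18, the Hilbert function is $182,186,183,182,182,\ldots$, and the resolution is
$$0\to R(-23)\oplus R(-22)\to R(-21)^9\to R(-18)^8\to J\to0 .\qquad ◇$$
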